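\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]

\newcommand{\cf}{{\rm cf}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\pos}[3]{\binom{#1}{#2}\rightarrow\binom{#1}{#2}^{1,1}_{#3}}
\newcommand{\nega}[3]{\binom{#1}{#2}\nrightarrow\binom{#1}{#2}^{1,1}_{#3}}

\title[Polarized relations at successors]
{The strong polarized relation at successor cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that $\nega{\mu^{++}}{\mu^+}{\omega}$ for every infinite
cardinal $\mu$. Two colors suffice if $2^\mu=\mu^+$, whatever the value of
$2^{\mu^+}$. For regular $\mu$ they also suffice in every cardinal preserving
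extension of a model of GCH, and at $\omega_1$ they suffice under Martin's
Axiom. In contrast, relative to a supercompact cardinal, the strong polarized
relation can hold at an inaccessible cardinal which is not weakly compact. This
answers a question of Garti and Shelah. \newline
Nous montrons dans ZFC que la relation polaris\'ee forte avec une infinit\'e de
couleurs est fausse en tout cardinal successeur. Deux couleurs suffisent en
$\omega_1$ sous l'axiome de Martin. En revanche, la relation peut \^etre vraie
en un cardinal inaccessible qui n'est pas faiblement compact.
\end{abstract}

\maketitle

\section{Introduction}

We shall be concerned with the following partition property.

\begin{definition}
\label{defstrong} Full products. \newline
A \emph{full product} in $\lambda\times\kappa$ is a set $A\times B$ with
$A\in[\lambda]^\lambda$ and $B\in[\kappa]^\kappa$. We write
$\pos{\lambda}{\kappa}{\theta}$ if each coloring of $\lambda\times\kappa$ with
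$\theta$ colors is constant on some full product. The case $\lambda=\kappa^+$
is the \emph{strong polarized relation at $\kappa$}.
\end{definition}

Erd\H{o}s, Hajnal and Rado \cite{EHR} showed that the strong relation at
$\kappa$ fails when $2^\kappa=\kappa^+$. For several kinds of cardinals this
hypothesis is known to be needed. Laver \cite{La75} obtained the positive
relation at $\omega$ from Martin's Axiom and $2^{\aleph_0}>\aleph_1$. Garti and
Shelah forced it at supercompact cardinals \cite{GS14} and at singular
cardinals, including $\aleph_\omega$ \cite{GS16}. They asked whether ZFC
refutes it at every uncountable regular cardinal which is not weakly compact
\cite[Problem 4.5]{GS16}.

The main case is that of a successor cardinal, beginning with $\omega_1$. It is
singled out again in Garti's recent paper \cite{Ga}, which proposes a class of
ideals, called wondrous, as a way to a positive relation. There are good reasons
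to hope for one. From a huge cardinal, Laver \cite{La82} proved the consistency
of $\binom{\omega_2}{\omega_1}\rightarrow
\binom{\omega_1}{\omega_1}^{1,1}_\omega$. Under AD the strong relation at
$\omega_1$ holds with $\omega$ colors, see \cite{Ga}. Our results are as
follows.

\begin{enumerate}
\item[(A)] ZFC proves $\nega{\mu^{++}}{\mu^+}{\omega}$ for every infinite
$\mu$. Consequently there are no wondrous ideals, and the strong cube relation
for $(\aleph_2,\aleph_1,\aleph_0)$ fails. Both points were left open in
\cite{Ga}.
\item[(B)] Two colors suffice if $2^\mu=\mu^+$. For regular $\mu$ they suffice
if $\mathfrak{d}_\mu=\mu^+$, if $\mathfrak{b}_\mu>\mu^{++}$, or if some inner
model of GCH has the same successor of $\mu^+$ as the universe. In particular,
Martin's Axiom implies $\nega{\omega_2}{\omega_1}{2}$, and the positive
relation at $\omega_1$ cannot be forced without large cardinals.
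\item[(C)] Relative to a supercompact cardinal, the strong relation can hold at
an inaccessible $\kappa$ which is not weakly compact, with any number of colors
below $\kappa$. So the question of Garti and Shelah, as phrased, has a negative
answer.
\end{enumerate}

Thus the successor case is settled for infinitely many colors. We do not settle
it in ZFC for two colors. Corollary \ref{remains} lists what a model of the
positive relation would have to satisfy.

The closest earlier negative results need either an extra hypothesis or more
colors. Prikry \cite{Pr} forced a strong failure at $\omega_1$, and Galvin
observed that a Kurepa tree refutes the relation with $\omega$ colors, see
\cite{Ga}. For uncountable $\mu$, a negative relation with $\mu$ colors and the
failure of the cube relation are stated in \cite{Ga}.\footnote{We do not rely on
that argument. It uses only $\mu$ members of the big component, which appears to
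conflict with the consistency of the almost strong relation quoted in the same
paper. Both statements are proved independently in Section 3.}

Let us describe the proofs. Put $\kappa=\mu^+$ and $\lambda=\mu^{++}$, and call
the members of $\lambda$ rows and the members of $\kappa$ columns. The classical
argument lists all the possible small components and lets each row split those
listed before it. This is unavailable when $2^\kappa>\lambda$. We replace it by
a dichotomy on the bounding number $\mathfrak{b}_\kappa$:

\begin{center}
\emph{If the rows can outgrow every club, then a row does the splitting.\\
If they cannot, then a column can tell the rows apart.}
\end{center}

In the first case we attach a club to each row. Given a small component $B$,
some row has a gap in its club which contains a large piece of $B$. A strong
coloring of $\kappa$, read from the top of the gap, splits this piece.

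In the second case there are $\lambda$ eventually different functions
$f_\alpha:\kappa\rightarrow\mu$. This is enough for infinitely many colors. It
is also enough for two colors if $2^\mu=\mu^+$, since then a column can
anticipate the subsets of $\mu$ which it has to split.

Under Martin's Axiom with a large continuum such anticipation is impossible, and
here lies most of the work. We adapt Moore's oscillation argument \cite{Mo},
which compares two functions along the walk between two ordinals below $\kappa$.
A row is not such an ordinal, so there is no walk from a column to a row. We
therefore construct a target $h(\alpha,\xi)$ for the walk. For almost all the
rows $\alpha$ in an elementary submodel, two columns above the submodel choose
the same target. Their walks then have a common end, and Moore's method controls
the beginnings.

Section 2 lists the theorems which we quote. Results (A), (B) and (C) are proved
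in Sections 3, 4 and 5. The last section contains some problems.

\section{Background}

For a regular cardinal $\theta$, eventual domination in ${}^\theta\theta$ is
denoted by $<^*$. The associated bounding and dominating numbers are
$\mathfrak{b}_\theta$ and $\mathfrak{d}_\theta$. Recall that
$\mathfrak{b}_\theta$ is regular, that
$\theta<\mathfrak{b}_\theta\leq\mathfrak{d}_\theta\leq 2^\theta$, and that there
is an unbounded $<^*$-increasing sequence of length $\mathfrak{b}_\theta$.

The first theorem is due to Moore \cite{Mo} for $\mu=\aleph_0$ and to Shelah for
uncountable $\mu$. A uniform proof for regular $\mu$ is given in \cite{RT}. For
singular $\mu$ it is a case of ${\rm Pr}_1(\mu^+,\mu^+,\cf(\mu),\cf(\mu))$, see
\cite[Chapter II, \S4]{Sh94}.

\begin{theorem}
\label{rect} For every infinite $\mu$ there is
$o:[\mu^+]^2\rightarrow\cf(\mu)$ with the following property. If
$R,S\subseteq\mu^+$ are unbounded and $i<\cf(\mu)$, then $o(\xi,\zeta)=i$ for
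some $\xi\in R$ and $\zeta\in S$ with $\xi<\zeta$.
\end{theorem}

Next comes the Milner--Rado paradox \cite{MR}. The exponentiation here is
ordinal exponentiation.

\begin{theorem}
\label{milner} Every ordinal below $\mu^+$ can be partitioned into sets $T_n$,
for $n<\omega$, such that ${\rm otp}(T_n)\leq\mu^n$.
\end{theorem}

The remaining facts are used only in Section 5. The first is from \cite{La78}
and the second from \cite[\S3]{Ku}. For the third see \cite{Sh78} and
\cite[\S1]{CDMMS}.

\begin{theorem}
\label{forcingfacts} Three facts about forcing.
\begin{enumerate}
\item[$(a)$] If $\kappa$ is supercompact, then in some forcing extension its
supercompactness is indestructible by $\kappa$-directed closed forcing.
\item[$(b)$] If $\kappa$ is inaccessible, then there is a forcing $\mathbb{S}$
which adds a $\kappa$-Souslin tree $T$, such that $\mathbb{S}*\dot T$ is
equivalent to adding one Cohen subset of $\kappa$.
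\item[$(c)$] Suppose $\kappa=\kappa^{<\kappa}>\aleph_0$. Consider an iteration
with supports of size $<\kappa$ of $\kappa$-linked forcings, in which compatible
pairs and directed sets of size $<\kappa$ have greatest lower bounds. Then the
iteration is $\kappa$-directed closed and $\kappa^+$-cc.
\end{enumerate}
\end{theorem}

\section{Countably many colors}

In this section and the next, $\mu$ is an infinite cardinal, $\kappa=\mu^+$ and
$\lambda=\kappa^+$. Fix a function $o$ as in Theorem \ref{rect}.

\begin{claim}
\label{splitting} Splitting from above. \newline
For every unbounded $B\subseteq\kappa$ there is a club $D\subseteq\kappa$ such
that whenever $\delta\in D$ and $\gamma<\delta\leq\zeta<\kappa$,
$$
\{o(\xi,\zeta):\xi\in B\cap[\gamma,\delta)\}=\cf(\mu).
$$
\end{claim}

\begin{proof}
Fix $\gamma<\kappa$ and $i<\cf(\mu)$. We show that for some $\delta>\gamma$,
every $\zeta\geq\delta$ attains the color $i$ on $B\cap[\gamma,\delta)$. Then
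$D$ can be taken to be the club of ordinals closed under these choices.

Otherwise, for every $\delta>\gamma$ some $\zeta_\delta\geq\delta$ omits $i$ on
$B\cap[\gamma,\delta)$. By induction on $j<\kappa$ choose
$\xi_j\in B\setminus\gamma$ and $\delta_j>\xi_j$, so that
$\zeta_{\delta_j}<\xi_{j'}$ for $j<j'$. If $\xi_j<\zeta_{\delta_{j'}}$ then
$j\leq j'$, so $\xi_j<\delta_{j'}$ and $o(\xi_j,\zeta_{\delta_{j'}})\neq i$.
This contradicts Theorem \ref{rect}.
\end{proof}

We can now deal with the first half of the dichotomy. The idea of splitting a
set along the intervals of a fast club is familiar from the study of the reaping
number, see \cite{RS}.

\begin{theorem}
\label{smallb} The unbounded case. \newline
If $\mathfrak{b}_\kappa=\lambda$, then some
$c:\lambda\times\kappa\rightarrow\cf(\mu)$ takes every value on every full
product. In particular, $\nega{\lambda}{\kappa}{2}$.
\end{theorem}

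\begin{proof}
Let $\langle g_\alpha:\alpha<\lambda\rangle$ be $<^*$-increasing and unbounded
in ${}^\kappa\kappa$. Let $E_\alpha$ be the club of ordinals closed under
$g_\alpha$, including $0$. Define
$$
c(\alpha,\xi)=o\bigl(\xi,\min(E_\alpha\setminus(\xi+1))\bigr).
$$
Let $A\times B$ be a full product, and let $D$ be given by Claim
\ref{splitting}. The family $\{g_\alpha:\alpha\in A\}$ is unbounded. Hence there
are $\alpha\in A$ and $\eta<\kappa$ such that $g_\alpha(\eta)\geq\delta$, where
$\delta=\min(D\setminus(\eta+1))$. Thus $\delta\notin E_\alpha$. Put
$\gamma=\max(E_\alpha\cap\delta)$ and $\zeta=\min(E_\alpha\setminus\delta)$.
Then $c(\alpha,\xi)=o(\xi,\zeta)$ for every $\xi\in[\gamma,\delta)$, so all the
colors occur on $\{\alpha\}\times B$.
\end{proof}

Call a sequence $\langle f_\alpha:\alpha<\lambda\rangle$ of functions on
$\kappa$ \emph{eventually different} if any two of them agree only on a bounded
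set. In this case, for each $a\in[\lambda]^{\leq\mu}$ the map
$\alpha\mapsto f_\alpha(\xi)$ is injective on $a$ for all large $\xi<\kappa$.

\begin{claim}
\label{capture} The bounded case. \newline
Assume $\mathfrak{b}_\kappa>\lambda$.
\begin{enumerate}
\item[$(a)$] Let $|X|\leq\kappa$, and let $\mathcal{G}$ be a set of at most
$\lambda$ functions from $\kappa$ to $X$. There are sets
$Q_\xi\in[X]^{\leq\mu}$, for $\xi<\kappa$, such that each $g\in\mathcal{G}$
satisfies $g(\xi)\in Q_\xi$ for all large $\xi$.
\item[$(b)$] There is an eventually different sequence of length $\lambda$ in
${}^\kappa\mu$.
\end{enumerate}
\end{claim}

\begin{proof}
For $(a)$ we may assume that $X=\kappa$. Let $Q_\xi$ be the ordinal $g^*(\xi)$,
where $g^*$ is a $<^*$-bound of $\mathcal{G}$. For $(b)$, apply $(a)$ to a
$<^*$-increasing sequence $\langle g_\alpha:\alpha<\lambda\rangle$. Choose
$\pi_\xi:\kappa\rightarrow\mu$ which is injective on $Q_\xi$, and put
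$f_\alpha(\xi)=\pi_\xi(g_\alpha(\xi))$.
\end{proof}

\begin{theorem}
\label{omegacolors} Unbounded colorings in ZFC. \newline
Let $\theta$ be $\omega$ or $\mu$. There is
$c:\lambda\times\kappa\rightarrow\theta$ such that the image of every full
product is unbounded in $\theta$.
\end{theorem}

\begin{proof}
If $\mathfrak{b}_\kappa=\lambda$, compose the coloring of Theorem \ref{smallb}
with a map from $\cf(\mu)$ onto a cofinal subset of $\theta$. So assume
$\mathfrak{b}_\kappa>\lambda$. For $\theta=\mu$ let
$c(\alpha,\xi)=f_\alpha(\xi)$, using Claim \ref{capture}$(b)$.

For $\theta=\omega$ let $\langle g_\alpha:\alpha<\lambda\rangle$ be
$<^*$-increasing, with a bound $g$ which is nowhere zero. After changing each
$g_\alpha$ on a bounded set, we have $g_\alpha(\xi)<g(\xi)$ everywhere.
Partition $g(\xi)$ into sets $T^\xi_n$ as in Theorem \ref{milner}, and let
$$
c(\alpha,\xi)=n\iff g_\alpha(\xi)\in T^\xi_n.
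$$
Given a full product $A\times B$, choose $a\subseteq A$ whose order type is the
ordinal power $\mu^\omega$. As $|a|=\mu$, there is $\xi\in B$ such that
$\alpha\mapsto g_\alpha(\xi)$ is strictly increasing on $a$. The ordinal
$\mu^\omega$ is indecomposable, so $\{g_\alpha(\xi):\alpha\in a\}$ is not
covered by finitely many of the sets $T^\xi_n$.
\end{proof}

A $\kappa$-complete uniform ideal on $\kappa$ is \emph{wondrous} if it is
$\kappa$-dense, and among any $\kappa^+$ sets in its dual filter there are
$\kappa^+$ whose intersection belongs to this filter \cite{Ga}.

\begin{corollary}
\label{zfc} Negative relations in ZFC. \newline
For every infinite cardinal $\mu$:
\begin{enumerate}
\item[$(\aleph)$] $\nega{\mu^{++}}{\mu^+}{\omega}$.
\item[$(\beth)$] There is $d:\mu^{++}\times\mu^+\times\mu\rightarrow 2$ which is
not constant on any $A\times B\times I$ with $|A|=\mu^{++}$, $|B|=\mu^+$ and
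$|I|=\mu$.
\item[$(\gimel)$] There is no wondrous ideal on $\mu^+$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part $(\aleph)$ is immediate. For $(\beth)$ we use the reduction from \cite{Ga}.
Take $c$ as above with $\theta=\mu$, and let $d(\alpha,\xi,i)=1$ iff
$i<c(\alpha,\xi)$. Both $I$ and the image of $A\times B$ are unbounded in $\mu$,
so both colors occur. Finally, a wondrous ideal on $\mu^+$ gives
$\pos{\mu^{++}}{\mu^+}{\mu}$ by \cite{Ga}, contrary to $(\aleph)$.
\end{proof}

\section{Two colors}

We first move the hypothesis of the Erd\H{o}s--Hajnal--Rado theorem one cardinal
down. Nothing is assumed about $2^\kappa$.

\begin{theorem}
\label{ch} The continuum hypothesis at $\mu$. \newline
Assume that $2^\mu=\mu^+$, or that $\mu$ is regular and
$\mathfrak{d}_\mu=\mu^+$. \newline
Then $\nega{\lambda}{\kappa}{2}$.
\end{theorem}

\begin{proof}
By Theorem \ref{smallb} we may assume $\mathfrak{b}_\kappa>\lambda$. Fix an
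eventually different sequence $\langle f_\alpha:\alpha<\lambda\rangle$ in
${}^\kappa\mu$. For $x\in[\lambda]^\mu$ write
$x(\xi)=\{f_\alpha(\xi):\alpha\in x\}$. We shall find functions
$d_\xi:\mu\rightarrow 2$ such that, for every $x\in[\lambda]^\mu$ and all large
$\xi$, the function $d_\xi$ is not constant on $x(\xi)$. The coloring
$c(\alpha,\xi)=d_\xi(f_\alpha(\xi))$ is then as required.

Suppose $2^\mu=\kappa$, so $\lambda^\mu=\lambda$. Apply Claim \ref{capture}$(a)$
to the functions $\xi\mapsto x(\xi)$, with $X=\mathcal{P}(\mu)$. Since
$|Q_\xi|\leq\mu$, an induction of length $\mu$ gives a function $d_\xi$ which is
not constant on any member of $Q_\xi$ of size $\mu$. These functions work.

Suppose now that $\mu$ is regular and that $\{r_i:i<\kappa\}$ is dominating in
${}^\mu\mu$. Fix a cofinal family $\mathcal{K}\subseteq[\lambda]^\mu$ of size
$\lambda$, and bijections $p_a:a\rightarrow\mu$ for $a\in\mathcal{K}$. If
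$\alpha\mapsto f_\alpha(\xi)$ is injective on $a$, choose a nondecreasing
$s_{a,\xi}\in{}^\mu\mu$ such that for every $\alpha\in a$,
$$
f_\alpha(\xi)<s_{a,\xi}(p_a(\alpha))\quad\text{and}\quad
p_a(\alpha)<s_{a,\xi}(f_\alpha(\xi)).
$$
Choose $i_a(\xi)$ with $s_{a,\xi}<^*r_{i_a(\xi)}$, and put $i_a(\xi)=0$ for the
other $\xi$. Apply Claim \ref{capture}$(a)$ to the functions $i_a$. Let
$r^\xi\in{}^\mu\mu$ be increasing, with $r^\xi(k)>k$ for all $k$, and
$r_i<^*r^\xi$ for all $i\in Q_\xi\cup\xi$. Divide $\mu$ into consecutive
intervals of the form $[k,r^\xi(r^\xi(r^\xi(k))))$, and let $d_\xi$ color them
alternately.

Given $x\in[\lambda]^\mu$, choose $a\in\mathcal{K}$ with $x\subseteq a$, and let
$q(k)=\min(p_a[x]\setminus k)$. For all large $\xi$, the function $r=r^\xi$
eventually dominates both $q$ and $s_{a,\xi}$. So for all large $k$ there is
$\alpha\in x$ with $r(k)\leq p_a(\alpha)\leq r(r(k))$. The displayed
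inequalities give $k<f_\alpha(\xi)<r(r(r(k)))$. Hence $x(\xi)$ meets all the
intervals from some point on, and receives both colors.
\end{proof}

The next theorem applies also when $2^\mu$ and $\mathfrak{d}_\mu$ are large. It
requires only that the eventually different functions have few local patterns.

\begin{theorem}
\label{mt} The main theorem. \newline
Assume that:
\begin{enumerate}
\item[$(a)$] $\mu$ is regular, $\kappa=\mu^+$ and $\lambda=\kappa^+$;
\item[$(b)$] $\langle f_\alpha:\alpha<\lambda\rangle$ is an eventually different
sequence in ${}^\kappa\mu$;
\item[$(c)$] $J\in[\lambda]^\lambda$, and each $\beta\in J$ is the union of a
continuous $\subseteq$-increasing sequence
$\langle a^\beta_\delta:\delta<\kappa\rangle$ of sets of size at most $\mu$;
\item[$(d)$] $|\{f_\beta\rest\xi:\beta\in J\}|<\mathfrak{b}_\mu$ for every
$\xi<\kappa$;
\item[$(e)$] for all $\delta<\xi<\kappa$, there are fewer than
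$\mathfrak{b}_\mu$ sets of the form
$\{f_\alpha\rest\xi:\alpha\in a^\beta_\delta\}$ with $\beta\in J$.
\end{enumerate}
Then $\nega{\lambda}{\kappa}{2}$.
\end{theorem}

\begin{proof}
Call a set \emph{small} if it has size less than $\mu$. ``Almost all'' means all
outside a small set. Since $\mu$ is regular, a union of fewer than $\mu$ small
sets is small. Fix an injection $p_\xi:\xi\rightarrow\mu$ for each $\xi<\kappa$.
We shall color $J\times\kappa$.

\medskip\noindent\emph{Step 1. A coherent bound for the rows.}
We construct $e_\xi:\xi\rightarrow\mu$, by induction on $\xi<\kappa$, so that:
\begin{enumerate}
\item[(E1)] if $\eta<\xi$, then $e_\xi$ and $e_\eta$ agree at almost all points
of $\eta$;
\item[(E2)] if $\beta\in J$, then $f_\beta(\eta)\leq e_\xi(\eta)$ for almost all
$\eta<\xi$.
\end{enumerate}
At successor steps extend the previous function arbitrarily. Let $\xi$ be a
limit, and let $\langle\xi_i:i<\cf(\xi)\rangle$ be increasing, continuous and
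cofinal in $\xi$, with $\xi_0=0$. Put $I_i=[\xi_i,\xi_{i+1})$ and
$e'=\bigcup_i e_{\xi_{i+1}}\rest I_i$. Each $\eta<\xi$ is covered by fewer than
$\mu$ of these intervals, so $e'$ satisfies (E1). If $\cf(\xi)<\mu$ then it
satisfies (E2) as well, and we let $e_\xi=e'$.

Suppose $\cf(\xi)=\mu$. For $t=f_\beta\rest\xi$ with $\beta\in J$, and for
$i<\mu$, the set $\{\eta\in I_i:t(\eta)>e'(\eta)\}$ is small. Let $n_t(i)<\mu$
exceed all the values of $t$ and of $p_\xi$ on this set. By $(d)$, some
$n\in{}^\mu\mu$ eventually dominates every $n_t$. For $\eta\in I_i$ define
$$
e_\xi(\eta)=
\begin{cases}
\max\{e'(\eta),n(i)\} & \text{if } p_\xi(\eta)<n(i),\\
e'(\eta) & \text{otherwise.}
\end{cases}
$$
Only a small part of each interval is changed, so (E1) persists. If
$n_t(i)\leq n(i)$ then $t\leq e_\xi$ on all of $I_i$. Fewer than $\mu$ intervals
remain, each with a small set of exceptions. This gives (E2).

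\medskip\noindent\emph{Step 2. The target of the walk.}
Call $(\beta,\delta)\in J\times\kappa$ a \emph{good pair} if
$\alpha\mapsto f_\alpha(\nu)$ is injective on $a^\beta_\delta$ for every
$\nu\in[\delta,\kappa)$. We shall define ordinals $h(\alpha,\xi)\leq\xi$, for
$\alpha<\lambda$ and $\xi<\kappa$, so that:
\begin{enumerate}
\item[(H1)] if $\cf(\xi)=\mu$, then $h(\alpha,\xi)<\xi$;
\item[(H2)] if $(\beta,\delta)$ is good, $\nu<\delta$ and $k<\mu$, then almost
all $\alpha\in a^\beta_\delta$ satisfy both $h(\alpha,\nu)\leq h(\alpha,\delta)$
and
$$
f_\alpha(\nu)<k\ \Rightarrow\ \nu\leq h(\alpha,\delta);
$$
\item[(H3)] if $(\beta,\delta)$ is good and $\delta\leq\xi$, then
$h(\alpha,\xi)=h(\alpha,\delta)$ for almost all $\alpha\in a^\beta_\delta$.
\end{enumerate}
Requirement (H3) is modelled on the coherent families of Koszmider \cite{Ko}.

By induction on $\xi$ we choose $m_\xi\in{}^\mu\mu$ with $m_\xi(k)\geq k$ for
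all $k$, and we define $h(t)\leq\xi$ for every $t:\xi+1\rightarrow\mu$. We then
put $h(\alpha,\xi)=h(f_\alpha\rest(\xi+1))$. For $k<\mu$ let
$F_k=\{\nu<\xi:p_\xi(\nu)<k\}$, which is a small set, and let
$$
H_k(t)=\sup\Bigl(\{h(t\rest(\nu+1)):\nu\in F_k\}\cup
\{\nu\in F_k:t(\nu)<k\}\Bigr).
$$
Here $\sup\emptyset=0$. Notice that $H_k(t)$ is nondecreasing in $k$ and does
not depend on $m_\xi$. Once $m_\xi$ is chosen, set
$$
h(t)=\sup\{H_k(t):k<\mu,\ m_\xi(k)\leq t(\xi)\}.
$$

The first two requirements hold for any choice of the functions $m_\xi$. Indeed,
$h(t)\leq H_{t(\xi)}(t)$, and the latter is the supremum of a small subset of
$\xi$. This gives (H1). For (H2), increase $k$ so that $k>p_\delta(\nu)$. By
goodness, almost all $\alpha\in a^\beta_\delta$ satisfy
$f_\alpha(\delta)\geq m_\delta(k)$. For these $\alpha$ we have
$h(\alpha,\delta)\geq H_k(f_\alpha\rest(\delta+1))$, which gives both
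assertions.

It remains to choose $m_\xi$ so as to obtain (H3) at $\xi$. Let $(\beta,\delta)$
be good with $\delta<\xi$, and let $p_\xi(\delta)<k<\mu$. We claim that
\begin{equation}
\label{eqH}
H_k(f_\alpha\rest(\xi+1))=h(\alpha,\delta)
\end{equation}
for almost all $\alpha\in a^\beta_\delta$. Consider $\nu\in F_k$. If
$\nu\geq\delta$, then almost all $\alpha$ satisfy
$h(\alpha,\nu)=h(\alpha,\delta)$ by the induction hypothesis, and
$f_\alpha(\nu)\geq k$ by goodness. If $\nu<\delta$, then by (H2) the
contribution of $\nu$ to $H_k$ is at most $h(\alpha,\delta)$ for almost all
$\alpha$. Since $F_k$ is small and $\delta\in F_k$, the claim follows.

Let $m_{\beta,\delta}(k)<\mu$ be the least ordinal such that \eqref{eqH} holds
for every $\alpha\in a^\beta_\delta$ with
$f_\alpha(\xi)\geq m_{\beta,\delta}(k)$. For $k\leq p_\xi(\delta)$ put
$m_{\beta,\delta}(k)=0$. The function $m_{\beta,\delta}$ depends only on
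$\delta$ and on the set $\{f_\alpha\rest(\xi+1):\alpha\in a^\beta_\delta\}$. By
$(e)$ and the regularity of $\mathfrak{b}_\mu>\mu$, there are fewer than
$\mathfrak{b}_\mu$ such functions. Choose $m_\xi$ to eventually dominate all of
them.

To verify (H3), fix $k_0>p_\xi(\delta)$ such that
$m_\xi(k)\geq m_{\beta,\delta}(k)$ for all $k\geq k_0$. Almost all
$\alpha\in a^\beta_\delta$ satisfy $f_\alpha(\xi)\geq m_\xi(k_0)$. For such
$\alpha$, monotonicity allows us to restrict the supremum defining
$h(\alpha,\xi)$ to indices $k\geq k_0$. Each of the remaining terms equals
$h(\alpha,\delta)$, by \eqref{eqH}.

\medskip\noindent\emph{Step 3. The coloring.}
We recall the lower trace of a minimal walk, see \cite{To} and \cite{Mo}. For
limit $\xi<\kappa$ fix a club $C_\xi\subseteq\xi$ of order type at most $\mu$.
Let $C_0=\emptyset$ and $C_{\eta+1}=\{\eta\}$. For $\gamma\leq\xi$, the walk
$\xi=\zeta_0>\dots>\zeta_n=\gamma$ is given by
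$\zeta_{j+1}=\min(C_{\zeta_j}\setminus\gamma)$. Put
$$
L(\gamma,\xi)=\Bigl\{\max_{j\leq i}\,\sup(C_{\zeta_j}\cap\gamma):i<n\Bigr\}.
$$
We need two properties of these finite sets.
\begin{enumerate}
\item[(L1)] If $\gamma<\xi$, then $L(\gamma,\xi)$ is a nonempty subset of
$\gamma+1$ with minimum $\sup(C_\xi\cap\gamma)$. If also $\cf(\gamma)=\mu$, then
$L(\gamma,\xi)\subseteq\gamma$.
\item[(L2)] If $\gamma<\delta<\xi$ and
$\sup(C_\delta\cap\gamma)>\max L(\delta,\xi)$, then
$L(\gamma,\xi)=L(\delta,\xi)\cup L(\gamma,\delta)$, and the second set lies
above the first.
\end{enumerate}
For the last part of (L1), note that $C_\zeta\cap\gamma$ is small whenever
$\zeta>\gamma$. For (L2), each $\zeta>\delta$ on the walk from $\xi$ to $\delta$
satisfies $C_\zeta\cap[\gamma,\delta)=\emptyset$. So the walk to $\gamma$ begins
with the walk to $\delta$, and records the same suprema along this part.

For $\gamma\leq\xi$ define a binary word $w(\alpha,\gamma,\xi)$ as follows. Read
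the points $\eta\in L(\gamma,\xi)$ in increasing order. Write $1$ if
$f_\alpha(\eta)>e_\xi(\eta)$, and $0$ otherwise. Finally, let $c(\alpha,\xi)$ be
the parity of the number of maximal blocks of $1$'s in
$$
w(\alpha,h(\alpha,\xi),\xi).
$$

\medskip\noindent\emph{Step 4. Extending a word.}
Let $A\in[J]^\lambda$ and $B\in[\kappa]^\kappa$. For $Y\subseteq\lambda$ and a
finite partial function $u$ from $\kappa$ to $\mu$, write
$Y_u=\{\alpha\in Y:u\subseteq f_\alpha\}$. There are only $\kappa$ such
functions $u$. Remove from $A$ all the sets $A_u$ of size at most $\kappa$.
After this, each nonempty $A_u$ has size $\lambda$. Choose $\beta\in J$ so large
that each nonempty $A_u$ has at least $\mu$ members below $\beta$, and let
$Z=A\cap\beta$.

Let $\chi$ be a large regular cardinal. Choose $M\prec(H(\chi),\in)$ of size
$\mu$, with $\mu+1\subseteq M$, such that $\delta=M\cap\kappa$ is an ordinal of
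cofinality $\mu$. We require $Z$, $B$, $\beta$ and all the sequences fixed above
to belong to $M$. By continuity and elementarity,
$M\cap\beta=a^\beta_\delta$. The functions of two distinct rows in $M$ differ
from some point below $\delta$ onwards, so $(\beta,\delta)$ is good.
Elementarity also gives:
\begin{enumerate}
\item[$(*)$] If ${\rm dom}(u)\subseteq\delta$ and $Z_u\neq\emptyset$, then there
is $y\in[Z_u]^\mu$ with $y\in M$, and hence $y\subseteq a^\beta_\delta$.
\end{enumerate}

The following statement is our version of the inductive step in \cite{Mo}.

\begin{enumerate}
\item[$(**)$] Let $\alpha\in Z\cap M$, $\xi\in B\setminus(\delta+1)$ and $i<2$.
Write $L=L(\delta,\xi)$. There are $\alpha'\in Z\cap M$ and
$\xi'\in B\setminus(\delta+1)$ such that $L$ is a proper initial segment of
$L(\delta,\xi')$, $f_{\alpha'}\rest L=f_\alpha\rest L$, and
$w(\alpha',\delta,\xi')$ is $w(\alpha,\delta,\xi)$ followed by a nonempty string
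of $i$'s.
\end{enumerate}

To prove it, note that $L\subseteq\delta$ by (L1), and take $y$ as in $(*)$ for
$u=f_\alpha\rest L$. Choose $\gamma\in C_\delta$ above $\max L$, so large that:
\begin{itemize}
\item $f_\alpha\leq e_\xi$ on $[\gamma,\delta)$;
\item for every $\eta\geq\gamma$, the map $\alpha'\mapsto f_{\alpha'}(\eta)$ is
injective on $y$.
\end{itemize}
The first is possible by (E2), as $\cf(\delta)=\mu$. The second is possible
since $y\in M$.

Let $S$ be the set of all $\delta'<\kappa$ such that $\gamma\in C_{\delta'}$ and
some $\xi'\in B\setminus(\delta'+1)$ satisfies
$$
L(\delta',\xi')=L,\qquad e_{\xi'}\rest L=e_\xi\rest L,\qquad
f_\alpha\leq e_{\xi'}\text{ on }[\gamma,\delta').
$$
The finite objects $L$ and $e_\xi\rest L$ belong to $M$, as do $\alpha$ and
$\gamma$. So $S\in M$. Since $\delta\in S$, the set $S$ is unbounded in
$\kappa$. Pick $\delta'\in S$ above $\delta$, with a witness $\xi'$, and let
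$L^+=L(\delta,\delta')$. By (L1) and (L2),
$$
\emptyset\neq L^+\subseteq[\gamma,\delta)\quad\text{and}\quad
L(\delta,\xi')=L\cup L^+.
$$
If $i=0$, let $\alpha'=\alpha$. If $i=1$, choose $\alpha'\in y$ such that
$f_{\alpha'}(\eta)>e_{\xi'}(\eta)$ for every $\eta\in L^+$. By injectivity,
almost all members of $y$ have this property. In both cases the letters on $L$
are unchanged, and the letters on $L^+$ equal $i$. This proves $(**)$.

\medskip\noindent\emph{Step 5. Both colors occur.}
Start with any $\alpha\in Z\cap M$ and $\xi\in B\setminus(\delta+1)$, and apply
$(**)$ with $i=0$ to obtain $(\alpha_0,\xi_0)$. Apply it twice more, with $i=1$
and then with $i=0$, to obtain $(\alpha_1,\xi_1)$. Put
$w_j=w(\alpha_1,\delta,\xi_j)$ for $j<2$. Since $f_{\alpha_1}$ and
$f_{\alpha_0}$ agree on $L(\delta,\xi_0)$, the word $w_0$ ends with $0$, and
$$
w_1=w_0\,1\cdots1\,0\cdots0,
$$
where both added strings are nonempty.

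By (E1) there is $\nu\in C_\delta$ above $\max L(\delta,\xi_1)$ such that
$e_{\xi_0}$ and $e_{\xi_1}$ agree on $[\nu,\delta)$. Let $u$ be the restriction
of $f_{\alpha_1}$ to $L(\delta,\xi_1)\cup\{\nu+1\}$. By $(*)$, the set
$Z_u\cap a^\beta_\delta$ has size $\mu$. The value $f_\alpha(\nu+1)$ is constant
on it. So by (H1), (H2) and (H3), it contains a row $\alpha$ for which
$$
h(\alpha,\xi_0)=h(\alpha,\xi_1)=h(\alpha,\delta)\in[\nu+1,\delta).
$$
Call this ordinal $\gamma$. Since $\nu\in C_\delta\cap\gamma$, we have
$L(\gamma,\delta)\subseteq[\nu,\delta)$, and (L2) gives
$$
L(\gamma,\xi_j)=L(\delta,\xi_j)\cup L(\gamma,\delta)\qquad(j<2).
$$
On the first set $f_\alpha$ agrees with $f_{\alpha_1}$. On the second,
$e_{\xi_0}$ agrees with $e_{\xi_1}$. Hence there is a single word $v$ such that
$w(\alpha,\gamma,\xi_j)=w_jv$ for both $j$. As $w_0$ and $w_1$ end with $0$, the
word $w_1v$ has exactly one more block of $1$'s than $w_0v$. Therefore
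$c(\alpha,\xi_0)\neq c(\alpha,\xi_1)$, and $c$ is not constant on $A\times B$.
\end{proof}

There are two ways to meet assumptions $(d)$ and $(e)$. Either
$\mathfrak{b}_\mu$ is large, or the patterns come from an inner model.

\begin{corollary}
\label{inner} Large bounding number and inner models. \newline
Let $\mu$ be regular. Each of the following implies
$\nega{\lambda}{\kappa}{2}$.
\begin{enumerate}
\item[$(\aleph)$] $\mathfrak{b}_\mu>\lambda$.
\item[$(\beth)$] There is an inner model $W$ of ZFC such that
$(\kappa^+)^W=\lambda$ and $W\models\kappa^{<\kappa}=\kappa$.
\end{enumerate}
In particular, the negative relation holds in every cardinal preserving
extension of a model of GCH.
\end{corollary}

\begin{proof}
By Theorem \ref{smallb} we may assume $\mathfrak{b}_\kappa>\lambda$. For
$(\aleph)$ use Claim \ref{capture}$(b)$, $J=\lambda$, and arbitrary sequences
as in $(c)$. The families in $(d)$ and $(e)$ have size at most $\lambda$.

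For $(\beth)$, choose in $W$ a $<^*$-increasing sequence
$\langle g_\alpha:\alpha<\lambda\rangle$ in ${}^\kappa\kappa$. Still in $W$,
write each $\beta<\lambda$ as a continuous increasing union of sets
$a^\beta_\delta$, for $\delta<\kappa$, of size less than $\kappa$. Define
$$
\tau_\beta(\xi)=\Bigl(g_\beta\rest\xi,\
\bigl\langle\{g_\alpha\rest\xi:\alpha\in a^\beta_\delta\}:
\delta<\xi\bigr\rangle\Bigr).
$$
The functions $g_\beta$ and $\tau_\beta$ take their values in $X=H(\kappa)^W$, a
set of size $\kappa$. In ${\bf V}$, apply Claim \ref{capture}$(a)$ to all of
them. Choose $\pi_\xi:\kappa\rightarrow\mu$ which is injective on
$Q_\xi\cap\kappa$, and put $f_\alpha(\xi)=\pi_\xi(g_\alpha(\xi))$. These
functions are eventually different.

There are $\xi^*<\kappa$ and $J\in[\lambda]^\lambda$ such that
$\tau_\beta(\xi)\in Q_\xi$ for all $\beta\in J$ and $\xi\geq\xi^*$. The value
$\tau_\beta(\xi^*)$ determines all the earlier values of $\tau_\beta$. Hence
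$|\{\tau_\beta(\xi):\beta\in J\}|\leq\mu$ for every $\xi<\kappa$. Finally,
$g_\alpha\rest\xi$ determines $f_\alpha\rest\xi$. So the families in $(d)$ and
$(e)$ have size at most $\mu$.
\end{proof}

The axiom which yields Laver's positive relation at $\omega$ has the opposite
effect at $\omega_1$.

\begin{corollary}
\label{ma} Martin's Axiom implies $\nega{\omega_2}{\omega_1}{2}$.
\end{corollary}

\begin{proof}
If $\mathfrak{c}=\aleph_1$, use Theorem \ref{ch}. If $\mathfrak{c}=\aleph_2$,
then $2^{\aleph_1}=\aleph_2$ and Theorem \ref{smallb} applies. Otherwise
$\mathfrak{b}=\mathfrak{c}>\aleph_2$, and Corollary \ref{inner} applies.
\end{proof}

\begin{corollary}
\label{remains} Necessary conditions for a positive relation. \newline
Suppose $\pos{\mu^{++}}{\mu^+}{2}$. Then $2^\mu>\mu^+$ and
$\mathfrak{b}_{\mu^+}>\mu^{++}$. If $\mu$ is regular, then also:
\begin{enumerate}
\item[$(\aleph)$] $\mathfrak{b}_\mu\leq\mu^{++}\leq\mathfrak{d}_\mu$.
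\item[$(\beth)$] $\mu^{++}$ is inaccessible in ${\bf L}[X]$ for every
$X\subseteq\mu^+$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only $(\beth)$ needs an argument. By condensation, for every $Y\subseteq\kappa$
the model ${\bf L}[Y]$ satisfies $\kappa^{<\kappa}=\kappa$ and GCH from $\kappa$
on. So if $\lambda$ is not inaccessible in ${\bf L}[X]$, then it is the
successor there of some $\theta\in[\kappa,\lambda)$. Let $Y\subseteq\kappa$ code
$X$ and a well ordering of $\kappa$ of type $\theta$. Then $W={\bf L}[Y]$ is as
in Corollary \ref{inner}, a contradiction.
\end{proof}

\section{Below weak compactness}

We turn to limit cardinals. The point of the next proof is that the strong
relation at $\kappa$ passes down from an extension by a forcing of size
$\kappa$. By Kunen's theorem, weak compactness does not.

\begin{theorem}
\label{positive} A positive relation with a Souslin tree. \newline
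Suppose $\kappa$ is supercompact. In some forcing extension:
\begin{enumerate}
\item[$(\aleph)$] $\kappa$ is strongly inaccessible and there is a
$\kappa$-Souslin tree, so $\kappa$ is not weakly compact.
\item[$(\beth)$] $\pos{\kappa^+}{\kappa}{\theta}$ for every $\theta<\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a family $\mathcal{Y}$ of subsets of a set of size $\kappa$
\emph{centered} if any fewer than $\kappa$ of its members have an intersection
of size $\kappa$. A \emph{pseudo-intersection} of $\mathcal{Y}$ is a set $Y$ of
size $\kappa$ such that $|Y\setminus Y'|<\kappa$ for every $Y'\in\mathcal{Y}$.
Let $(\dagger)$ be the statement that every centered family of size at most
$\kappa^+$ has a pseudo-intersection.

\medskip\noindent\emph{Step 1. Forcing $(\dagger)$.}
This is a standard iteration. By Theorem \ref{forcingfacts}$(a)$ we may assume
that $\kappa$ is indestructible. For a centered family $\mathcal{Y}$ on
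$\kappa$, consider the pairs $(s,F)$ with $s\in[\kappa]^{<\kappa}$ and
$F\in[\mathcal{Y}]^{<\kappa}$. Let $(s',F')$ extend $(s,F)$ if $s'\supseteq s$,
$F'\supseteq F$ and $s'\setminus s\subseteq\bigcap F$. This forcing adds a
pseudo-intersection of $\mathcal{Y}$. Conditions with the same $s$ are
compatible, and coordinatewise unions give the greatest lower bounds required in
Theorem \ref{forcingfacts}$(c)$.

Iterate such forcings $(2^{\kappa^+})^+$ times, with supports of size $<\kappa$.
By the chain condition, each family of size $\kappa^+$ appears at an
intermediate stage. So the usual bookkeeping gives a model ${\bf V}_1$ of
$(\dagger)$. Let $G$ be generic over ${\bf V}_1$ for the Cohen forcing
$\mathbb{C}={}^{<\kappa}2$. By indestructibility, $\kappa$ is measurable in
${\bf V}_1[G]$.

\medskip\noindent\emph{Step 2. The statement $(\dagger)$ holds in
${\bf V}_1[G]$.}
This is parallel to Roitman's theorem on adding a Cohen real \cite{Ro}. Work in
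${\bf V}_1$, and suppose $\{\dot X_\alpha:\alpha<\kappa^+\}$ is forced to be a
centered family on $\kappa$. Let $Q$ be the set of pairs $(\gamma,u)$ such that
$\gamma<\kappa$, and $u$ assigns to each $p\in{}^\gamma2$ a pair $(q,\xi)$ with
$p\subseteq q\in\mathbb{C}$ and $\gamma\leq\xi<\kappa$. As $\kappa$ is
inaccessible, $|Q|=\kappa$. Define
$$
Y_\alpha=\{(\gamma,u)\in Q: q\Vdash\xi\in\dot X_\alpha
\text{ for every }(q,\xi)\in{\rm ran}(u)\}.
$$
The intersection of fewer than $\kappa$ of the sets $Y_\alpha$ has a member with
any prescribed first coordinate. Hence these sets, together with the sets
$\{(\gamma,u)\in Q:\gamma\geq\varepsilon\}$ for $\varepsilon<\kappa$, form a
centered family. Let $Y\subseteq Q$ be a pseudo-intersection of this family. In
${\bf V}_1[G]$ put
$$
X=\{\xi:(q,\xi)\in{\rm ran}(u)\text{ for some }(\gamma,u)\in Y
\text{ and }q\in G\}.
$$
The first coordinates of members of $Y$ are unbounded in $\kappa$, so $X$ is
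unbounded by density. Each member of $Y$ contributes at most one point to $X$,
and members of $Y_\alpha$ contribute only points of $X_\alpha$. Therefore
$|X\setminus X_\alpha|<\kappa$ for every $\alpha$.

\medskip\noindent\emph{Step 3. The positive relation holds in ${\bf V}_1[G]$.}
Let $c:\kappa^+\times\kappa\rightarrow\theta$ with $\theta<\kappa$, and let $U$
be a normal ultrafilter on $\kappa$. For each $\alpha$ choose $X_\alpha\in U$ on
which $c(\alpha,\cdot)$ has a constant value $i_\alpha$. Let $X$ be a
pseudo-intersection of these sets, say
$X\setminus\varepsilon_\alpha\subseteq X_\alpha$ with
$\varepsilon_\alpha<\kappa$. The pair $(i_\alpha,\varepsilon_\alpha)$ has a
constant value $(i,\varepsilon)$ on a set $A$ of size $\kappa^+$. Then
$A\times(X\setminus\varepsilon)$ is monochromatic.

\medskip\noindent\emph{Step 4. Going down.}
By Theorem \ref{forcingfacts}$(b)$ we may write
${\bf V}_1[G]={\bf V}_2[b]$, where ${\bf V}_2$ is an extension of ${\bf V}_1$ by
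$\mathbb{S}$, and $b$ is a generic branch through a $\kappa$-Souslin tree
$T\in{\bf V}_2$. Clearly $(\aleph)$ holds in ${\bf V}_2$.

Work in ${\bf V}_2$, and let $c:\kappa^+\times\kappa\rightarrow\theta$. By Step
3, some $t\in T$ forces that $c$ has a constant value $i$ on a full product
$\dot A\times\dot B$. Since $|T|=\kappa$, some extension $t'$ of $t$ is such
that
$$
A'=\{\alpha<\kappa^+:t'\Vdash\alpha\in\dot A\}
$$
has size $\kappa^+$. Let $B'$ be the set of all $\xi<\kappa$ such that
$c(\alpha,\xi)=i$ for every $\alpha\in A'$. Then $t'\Vdash\dot B\subseteq B'$,
so $B'$ is unbounded in $\kappa$. Thus $A'\times B'$ is a monochromatic full
product in ${\bf V}_2$.
\end{proof}

\section{Remaining problems}

Theorem \ref{mt} uses domination twice, once for the functions $e_\xi$ and once
for the targets $h(\alpha,\xi)$. We do not know whether it can be avoided.

\begin{problem}
Does ZFC prove $\nega{\omega_2}{\omega_1}{2}$? Does this follow from
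$2^{\aleph_0}=\aleph_2$?
\end{problem}

If $\mu$ is a strong limit singular cardinal, then by Theorem \ref{ch} a
positive relation at $\mu^+$ requires the failure of the singular cardinal
hypothesis. The proof of Theorem \ref{mt}, however, depends on regularity.

\begin{problem}
Does Corollary \ref{inner}$(\beth)$ hold for singular $\mu$?
\end{problem}

The cardinal of Theorem \ref{positive} is measurable in a further extension, and
so it is Mahlo.

\begin{problem}
Can the strong polarized relation hold at the first inaccessible cardinal?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CDMMS} J. Cummings, M. D\v{z}amonja, M. Magidor, C. Morgan and
S. Shelah, \emph{A framework for forcing constructions at successors of singular
cardinals}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7405--7441.

\bibitem{EHR} P. Erd\H{o}s, A. Hajnal and R. Rado, \emph{Partition relations for
cardinal numbers}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

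\bibitem{Ga} S. Garti, \emph{Quadruples and cubes}, preprint (2026),
arXiv:2609.11239.

\bibitem{GS14} S. Garti and S. Shelah, \emph{Partition calculus and cardinal
invariants}, J. Math. Soc. Japan \textbf{66} (2014), 425--434.

\bibitem{GS16} S. Garti and S. Shelah, \emph{Open and solved problems concerning
polarized partition relations}, Fund. Math. \textbf{234} (2016), 1--14;
arXiv:1208.6091.

\bibitem{Ko} P. Koszmider, \emph{On coherent families of finite-to-one
functions}, J. Symbolic Logic \textbf{58} (1993), 128--138.

\bibitem{Ku} K. Kunen, \emph{Saturated ideals}, J. Symbolic Logic \textbf{43}
(1978), 65--76.

\bibitem{La75} R. Laver, \emph{Partition relations for uncountable cardinals
$\leq 2^{\aleph_0}$}, Infinite and finite sets, Vol. II, North-Holland, 1975,
1029--1042.

\bibitem{La78} R. Laver, \emph{Making the supercompactness of $\kappa$
indestructible under $\kappa$-directed closed forcing}, Israel J. Math.
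\textbf{29} (1978), 385--388.

\bibitem{La82} R. Laver, \emph{An $(\aleph_2,\aleph_2,\aleph_0)$-saturated ideal
on $\omega_1$}, Logic Colloquium '80, North-Holland, 1982, 173--180.

\bibitem{MR} E. C. Milner and R. Rado, \emph{The pigeon-hole principle for
ordinal numbers}, Proc. London Math. Soc. (3) \textbf{15} (1965), 750--768.

\bibitem{Mo} J. T. Moore, \emph{A solution to the L space problem}, J. Amer.
Math. Soc. \textbf{19} (2006), 717--736.

\bibitem{Pr} K. Prikry, \emph{On a problem of Erd\H{o}s, Hajnal and Rado},
Discrete Math. \textbf{2} (1972), 51--59.

\bibitem{RS} D. Raghavan and S. Shelah, \emph{Two results on cardinal invariants
at uncountable cardinals}, Proceedings of the 14th and 15th Asian Logic
Conferences, World Scientific, 2019, 129--138.

\bibitem{RT} A. Rinot and S. Todorcevic, \emph{Rectangular square-bracket
operation for successor of regular cardinals}, Fund. Math. \textbf{220} (2013),
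119--128.

\bibitem{Ro} J. Roitman, \emph{Adding a random or a Cohen real: topological
consequences and the effect on Martin's axiom}, Fund. Math. \textbf{103} (1979),
47--60.

\bibitem{Sh78} S. Shelah, \emph{A weak generalization of MA to higher
cardinals}, Israel J. Math. \textbf{30} (1978), 297--306.

\bibitem{Sh94} S. Shelah, \emph{Cardinal arithmetic}, Oxford Logic Guides 29,
Oxford University Press, 1994.

\bibitem{To} S. Todorcevic, \emph{Walks on ordinals and their characteristics},
Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
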